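\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Fractional wall metrics on complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article proves that, in every finite dimension, some power $d^\alpha$ with $\alpha>1/2$ of the complex hyperbolic distance is induced by measured walls. This answers a question of Chatterji and Dru\c tu. The same holds for isometric embeddings in $L^p$ for each $p\in(0,2)$, so that fractional stable fields exist on this space beyond the Gaussian range of indices.
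\end{abstract}

\maketitle

\section{Introduction}

Distances that can be computed by counting separating walls have long played a role in probability and in geometry. They give Chentsov's construction of L\'evy's Brownian motion \cite{Ch} and its stable analogues \cite{ST,Is06}. They also characterize Kazhdan's property~(T) and the Haagerup property \cite{RS,CMV,CDH}.

A wall is a partition of a space into two parts. A metric is a \emph{wall metric} if, for some measure on walls, the distance between any two points is the measure of the walls that separate them. An equivalent condition is that the space embeds isometrically in $L^1$, or in a median space \cite{CDH}. A basic question about a given distance $d$ is which of its powers $d^\alpha$ are wall metrics.

Among noncompact symmetric spaces of rank one, only the complex hyperbolic spaces resist a simple answer. In the real case, Crofton's formula shows that every $\alpha\le1$ is allowed \cite{Ro}. In the quaternionic and octonionic cases, property~(T) excludes every $\alpha>0$. For the complex hyperbolic space $X$ of dimension $n\ge2$, two facts are known. Faraut and Harzallah \cite{FH} proved that $d^{1/2}$ is a Hilbert metric, and it is therefore a wall metric \cite{RS,CDH}. Chatterji and Dru\c tu \cite{CD} proved that $d$ is not a wall metric. They raised the question whether $d^\alpha$ can be one for some $\alpha\in(1/2,1)$: see Section~5 of the preprint version of \cite{CD}. Their result on these powers remains conditional on this in the published version.

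The same gap appears for random fields. Fractional Brownian motion on a hyperbolic space exists only for indices $H\le1/2$ \cite{FH,Is05}. On real hyperbolic space, hyperplanes produce $p$-stable fields with larger indices \cite{Is06}. This construction is not available on $X$, which has no totally geodesic real hypersurface.

We answer the question of Chatterji and Dru\c tu affirmatively. For every $n\ge2$ and $p\in(0,2)$, we show that $(X,d^H)$ embeds isometrically in $L^p$ for some $H>1/2$. There are two main ingredients.

First, we construct random fields with values in $[-1,1]$ whose covariance is exactly proportional to $(\cosh d)^{-s}$ and whose variance is $1-O(s\log(1/s))$. They are sums of random bumps, dilated anisotropically on the Heisenberg boundary of $X$. The weight of each bump is proportional to the room left by the larger bumps. The idea of filling this room with oscillations of ever higher frequency comes from the construction of inner functions in the ball by Aleksandrov \cite{Al} and L\o w \cite{Lo}. What we add is that, with random and predictable weights, the covariance stays exactly invariant under all isometries. These fields supply the walls at large scales.

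Second, we represent the remaining part of the metric by a Gaussian field plus a small random coloring of Matheron's dead leaves model \cite{Ma}. The increments of the coloring have a negative fourth cumulant at long range. For $p<2$ this creates the margin needed to obtain an exact identity.

Section~\ref{sec:back} collects the definitions. The results are stated in Section~\ref{sec:main}, and their consequences are drawn in Section~\ref{sec:cons}. Section~\ref{sec:comm} lists what is left open. The proofs of the results of Section~\ref{sec:main} occupy Section~\ref{sec:proofs}.

The letters $c$ and $C$ denote positive constants, not always the same, that depend only on $n$ and $p$. A subscript, as in $C_i$, indicates a further dependence.

\section{Background and definitions}\label{sec:back}

\subsection{Wall kernels}
A \emph{cut} on a set is a kernel of the form $|\ind_A(x)-\ind_A(x')|$. We call $\rho$ a \emph{wall kernel} if its restriction to every finite subset is a nonnegative combination of cuts. This holds if and only if there are sets $A_x$ of finite measure in some measure space such that $\rho(x,x')$ is the measure of $A_x\triangle A_{x'}$. It is also equivalent to $\rho$ being induced by measured walls. See \cite[Chapters 3 and 4]{DL} and \cite{CDH}. In particular, a wall kernel satisfies
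\begin{equation}\label{eq:wallLp}
\rho(x,x')=\|\ind_{A_x}-\ind_{A_{x'}}\|_p^p\qquad\text{for all }p>0.
\end{equation}

Wall kernels form a convex cone that is closed under pointwise limits, and hence under convergent integrals against positive measures. The cone contains $\PP(\epsilon(x)\ne\epsilon(x'))$ for any family of random signs $\epsilon(x)$, so it contains $\ind_{\{x\ne x'\}}$. If $\rho$ is a wall kernel and $T$ is a random map, then $\E\rho(Tx,Tx')$ is a wall kernel whenever it is well defined and finite.

A symmetric kernel $\psi$ is of \emph{negative type} if $\psi(x,x')=\E(\mathcal G(x)-\mathcal G(x'))^2$ for a centered Gaussian field $\mathcal G$. These kernels also form a closed convex cone.

\subsection{The complex hyperbolic space}
Fix $n\ge2$. We use two standard models of $X$ \cite{Go}, with the curvature normalized to lie in $[-4,-1]$. In the unit ball of $\C^n$,
\begin{equation}\label{eq:ball}
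\cosh d(x,x')=\frac{|1-\langle x,x'\rangle|}{\sqrt{(1-|x|^2)(1-|x'|^2)}}.
\end{equation}

For the second model, let $N=\C^{n-1}\times\R$ be the Heisenberg group, with product
\[
(w,\tau)(w',\tau')=(w+w',\tau+\tau'-\im\langle w,w'\rangle).
\]
Then $X=N\times(0,\infty)$. For $x=(\xi,y)$ and $x'=(\xi',y')$, with $\xi'^{-1}\xi=(w,\tau)$,
\begin{equation}\label{eq:siegel}
\cosh d(x,x')=\frac{|Z|}{\sqrt{yy'}},\qquad Z:=\frac{y+y'+|w|^2}{2}+i\tau.
\end{equation}
The dilations $h^E(w,\tau):=(h^{1/2}w,h\tau)$, $h>0$, are automorphisms of $N$ with Jacobian $h^n$. They act isometrically on $X$ by $h\cdot(\xi,y):=(h^E\xi,hy)$.

We write $\nabla$ for the left-invariant horizontal gradient on $N$ and $\varrho$ for the associated Carnot--Carath\'eodory distance. The dilation $h^E$ multiplies $\varrho$ by $h^{1/2}$, and $|\xi|:=\varrho(0,\xi)$ is comparable to $|w|+|\tau|^{1/2}$.

\subsection{Radial kernels}
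A kernel on $X$ that is invariant under isometries is a function of $t=d(x,x')$, and we identify it with this function. Set
\[
K_s(t):=(\cosh t)^{-s},\qquad J:=n+1,\qquad S:=2n+2.
\]
By \eqref{eq:ball} and the binomial series, $K_s$ is positive definite for all $s>0$. The formula for the powers of the generating function of the Catalan numbers gives
\begin{equation}\label{eq:exp}
e^{-st}=\sum_{j\ge0}b_j(s)K_{s+2j}(t),\qquad b_j(s):=2^{-s-2j}\frac{s}{s+2j}\binom{s+2j}{j}.
\end{equation}
Here $b_0(s)=2^{-s}$ and $\sum_{j\ge1}b_j(s)=1-2^{-s}\le s$. For $j\ge1$, the function $b_j(s)/s$ is continuous and positive on $[0,S]$. If $\dot b_j$ denotes its value at $0$, then
\begin{equation}\label{eq:t}
t=\log\cosh t+\sum_{j\ge1}\dot b_j\,(1-K_{2j}(t)).
\end{equation}

In polar coordinates, the volume element is proportional to $\sinh^{2n-1}t\cosh t\,dt$ and the radial Laplacian is
\[
L=\partial_t^2+((2n-1)\coth t+\tanh t)\partial_t.
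\]
For $\lambda\ge0$, the spherical function $\varphi_\lambda$ satisfies $L\varphi_\lambda=-(n^2+\lambda^2)\varphi_\lambda$ and $|\varphi_\lambda|\le\varphi_\lambda(0)=1$. For an integrable radial function $R$, put $\widehat R(\lambda):=\int_XR\varphi_\lambda$. We need the following consequence of the Plancherel theorem on $X$ \cite[Chapter III]{He}: \emph{a continuous integrable radial function $R$ is positive definite if and only if $\widehat R\ge0$ on $[0,\infty)$.}

\section{Main results}\label{sec:main}

The construction has three stages, each of which uses the preceding one.

\subsection{Bounded fields}
A Gaussian field with covariance $K_s$ varies slowly when $s$ is small. Our first result is that almost the same covariance is achieved by a field that stays close to $\pm1$ in mean square.

\begin{Thm}\label{thm:bounded}
For each $s\in(0,1/4]$ there is a random field $\{v(x)\}_{x\in X}$ with values in $[-1,1]$ such that
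\[
\E\,v(x)v(x')=\sigma_s^2K_s(d(x,x'))\qquad\text{with}\qquad 1-\sigma_s^2\le Cs\log(1/s).
\]
\end{Thm}

\subsection{Smooth wall kernels}
Rounding these fields to signs on the cells of an invariant random partition gives radial wall kernels.

\begin{Prop}\label{prop:rho}
There are a function $\omega(s)=Cs(1+|\log s|)$ and radial wall kernels $\rho_s$, $s\in(0,S]$, jointly continuous in $(s,t)$ and smooth in $t\in[0,\infty)$, with the following properties for every $i\ge0$.
\begin{itemize}
\item[(i)] $\rho_s(0)=0$, and $|\partial_t^i\rho_s(t)|\le C_i\,\omega(s)$ for $t\le2$.
\item[(ii)] For $t\ge1$, $\rho_s(t)=1-e^{-st}+\omega(s)+r_s(t)$, where $|\partial_t^ir_s(t)|\le C_i\,s\,e^{-St}$.
\end{itemize}
\end{Prop}

Thus $\rho_s$ is of order one at distance $1/s$, and is $O(s\log(1/s))$ at distance one. For the sign of a Gaussian field with covariance $K_s$, the second quantity is of order $\sqrt s$.

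\subsection{Powers of the distance}
We can now state the main theorem.

\begin{Thm}\label{thm:main}
Let $n\ge2$ and $p\in(0,2)$. There is $H_{n,p}>1/2$ such that, for every $H\in(0,H_{n,p}]$, some map $\Phi$ from $X$ to an $L^p$-space satisfies
\[
\|\Phi(x)-\Phi(x')\|_p=d(x,x')^H\qquad\text{for all }x,x'\in X.
\]
\end{Thm}

The restriction $p<2$ is necessary, since the case $p=2$ is that of fractional Brownian motion.

\section{Consequences for walls and stable fields}\label{sec:cons}

The case $p=1$ answers the question of \cite{CD}.

\begin{Cor}\label{cor:wall}
For each $n\ge2$ there is $\alpha_n$, with $1/2<\alpha_n<1$, such that $d^\alpha$, $\alpha>0$, is a wall metric on $X$ if and only if $\alpha\le\alpha_n$.
\end{Cor}

\begin{proof}
If $\rho$ is a wall kernel, so is $1-e^{-s\rho}$. To see this on a finite set, multiply the signs given by a Poisson family of cuts. Integrating in $s$ shows that $\rho^\theta$ is a wall kernel for $\theta\in(0,1)$. Since the cone is closed, the admissible exponents form an interval $(0,\alpha_n]$. Theorem~\ref{thm:main} gives $\alpha_n>1/2$. The distance $d$ is not a wall metric \cite{CD}, so $\alpha_n<1$.
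\end{proof}

Following Istas \cite{Is06}, we call a symmetric $p$-stable field $Y$ on $X$ \emph{$H$-fractional} if $Y(x)-Y(x')$ has scale parameter $d(x,x')^H$ for all $x,x'$.

\begin{Cor}
For $p\in(0,2)$ and $0<H\le H_{n,p}$, there is an $H$-fractional symmetric $p$-stable field on $X$.
\end{Cor}

\begin{proof}
Integrate $\Phi(x)$ against a symmetric $p$-stable random measure \cite[Chapter 3]{ST}.
\end{proof}

If the function of the distance is not prescribed exactly, its growth can be almost linear.

\begin{Cor}
For each $\eta>0$ there is a continuous radial wall kernel $\rho$ on $X$ such that $\liminf_{t\to\infty}\rho(t)(\log t)^{1+\eta}/t>0$.
\end{Cor}

\begin{proof}
Let $\mu(ds)=s^{-2}|\log s|^{-2-\eta}ds$ on $(0,1/2)$, so that $\int\omega\,d\mu<\infty$. By Proposition~\ref{prop:rho}, the kernel $\rho=\int\rho_s\,\mu(ds)$ is continuous. For $t\ge2$ it satisfies $\rho(t)\ge\frac t2\int_0^{1/t}s\,\mu(ds)-C_\eta$.
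\end{proof}

\section{Comments on the critical exponent}\label{sec:comm}

We do not determine $\alpha_n$. The last stage of the proof is a perturbation of the case $H=1/2$, and it gives no useful numerical bound on $\alpha_n-1/2$. The sequence $\alpha_n$ is nonincreasing. Our constants depend on $n$, and we do not know whether its limit is $1/2$.

The metrics that we obtain are invariant under all isometries of $X$. The walls, however, are built with the help of a point at infinity. We do not claim that the measure on walls can be chosen invariant under $SU(n,1)$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminary results}
The first lemma is a reproducing formula of Calder\'on type. It writes $K_s$ as a superposition of translated and dilated bumps, whose localization is uniform in $s$.

\begin{Lem}\label{lem:bump}
For each $s\in(0,1/4]$ there is a random smooth function $\Psi:N\times[0,\infty)\to\R$, with the same law as $-\Psi$, that has the following properties.
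\begin{itemize}
\item[(i)] $|\Psi|+|\partial_y\Psi|+|\nabla\Psi|\le Ce^{-y/4}(1+|\xi|)^{-2n-5}$ at every point $(\xi,y)$.
\item[(ii)] $\E\int_{\{|\xi|\le C\}}\Psi(\xi,0)^2d\xi\ge c$.
\item[(iii)] For $x=(\xi,y)$ and $x'=(\xi',y')$, define
\[
\Gamma_1(x,x'):=(yy')^{s/2}\,\E\int_N\Psi(\eta^{-1}\xi,y)\Psi(\eta^{-1}\xi',y')\,d\eta
\]
and $\Gamma_h(x,x'):=\Gamma_1(h^{-1}\cdot x,h^{-1}\cdot x')$. Then $\int_0^\infty\Gamma_h(x,x')\,dh/h$ converges absolutely and equals $C_sK_s(d(x,x'))$.
\end{itemize}
\end{Lem}

\begin{proof}
Fix a smooth function $\chi\ge0$, not identically zero, supported in $[1,2]$. Fix also a smooth function $\vartheta\ge0$ on $[0,\infty)$ that equals $1$ on $[0,1/2]$, vanishes on $[2,\infty)$ and satisfies $\vartheta(r)^2+\vartheta(1/r)^2=1$. For $\mu\in(0,4)$, write $a=(\sqrt\lambda+\sqrt\mu)^2$ and put
\[
Y_\mu(w,\tau,y):=\int_1^2\chi(\lambda)\vartheta(\mu/\lambda)\lambda^{\frac{s-2}4}a^{\frac{n-1}2}
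\exp\Big(-\frac{(\lambda+\mu)y}2-\frac{a|w|^2}2-i(\lambda-\mu)\tau\Big)d\lambda.
\]
Let $\Psi:=\re(UY_\mu)$, where $U$ is uniform on the unit circle and $\mu$ is independent of $U$, with density proportional to $\mu^{s/2-1}$ on $(0,4)$.

We have $a\ge1$ and $\lambda+\mu\ge1$. The derivatives in $\lambda$ of $a$ and of $\vartheta(\mu/\lambda)$ are bounded uniformly in $\mu$. Repeated integration by parts in $\lambda$ therefore gives (i).

To compute $\Gamma_1$, we may assume $\xi'=0$ and $\xi=(w,\tau)$. Since $a+(\lambda-\mu)^2/a=2(\lambda+\mu)$, completing the square gives
\[
\int_{\C^{n-1}}e^{-a(|u+w|^2+|u|^2)/2+i(\lambda-\mu)\im\langle u,w\rangle}du=(\pi/a)^{n-1}e^{-(\lambda+\mu)|w|^2/2}.
\]
With Plancherel's formula in the central variable, this yields
\begin{equation}\label{eq:planch}
\int_NY_\mu(\eta^{-1}\xi,y)\overline{Y_\mu(\eta^{-1},y')}\,d\eta
=2\pi^n\int_1^2\chi(\lambda)^2\vartheta(\mu/\lambda)^2\lambda^{s/2-1}e^{-\lambda Z-\mu\bar Z}d\lambda.
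\end{equation}
Take $\xi=0$ and $y=y'=0$. As $\PP(\mu\le1/2)=8^{-s/2}\ge c$, we get $\E\int_N\Psi(\xi,0)^2d\xi\ge c$. Together with (i), this proves (ii).

By \eqref{eq:planch} and the substitution $(\lambda,\mu)\to(h\lambda,h\mu)$, the kernel $\Gamma_h(x,x')$ equals a positive constant depending on $s$ times
\[
(yy')^{s/2}\re\int_0^\infty\!\!\int_0^\infty\chi(h\lambda)^2\vartheta(\mu/\lambda)^2(\lambda\mu)^{s/2-1}e^{-\lambda Z-\mu\bar Z}d\lambda\,d\mu.
\]
Integration against $dh/h$ replaces $\chi(h\lambda)^2$ by a constant, and converges absolutely because $\re Z>0$. Exchanging $\lambda$ and $\mu$ conjugates the exponential, so $\vartheta^2$ can then be replaced by $1/2$. The remaining double integral is $\Gamma(s/2)^2|Z|^{-s}$, and (iii) follows from \eqref{eq:siegel}.
\end{proof}

We turn to the dead leaves model. Let $r_*\in(0,1/8]$. Let $Q$ be a smooth nonincreasing function on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[r_*,\infty)$. Consider a Poisson process of open balls in $X$ whose centers and arrival times have intensity $dz\,du$ on $X\times(0,\infty)$, and whose radii are independent with survival function $Q$. Let $Tx$ be the center of the first ball that contains $x$.

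The density of $Tx$ is proportional to $Q_x(z):=Q(d(x,z))$. For a radial kernel $K$, the kernel $MK(x,x'):=\E K(Tx,x')$ is again radial.

\begin{Lem}\label{lem:leaves}
Let $K$ be a radial kernel that is smooth on $X\times X$, and put
\[
\widetilde K(x,x'):=\E\big(K(Tx,Tx')\ind_{\{Tx\ne Tx'\}}\big).
\]
Then $\widetilde K$ is radial and smooth in $t\in[0,\infty)$. It vanishes at $0$ and equals $M^2K$ for $t\ge1$. On $[0,2]$, its $i$-th derivative is bounded by the $C^i$ norm of $K$ on a fixed compact set, up to a constant depending only on $n$, $i$ and $Q$.
\end{Lem}

\begin{proof}
For $t\ge1$ no ball contains both points. Then $Tx$ and $Tx'$ are independent and distinct, so $\widetilde K=M^2K$.

In general, consider the first ball that contains $x$ or $x'$. It contains only $x$ and has its center in $dz$ with probability $(Q_x-Q_{x'})_+(z)\,dz/\int\max(Q_x,Q_{x'})$. Given this event, $Tx'$ has its unconditional law. The case where the ball contains only $x'$ is symmetric.

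In the ball model, take $x'=-x=(\tanh(t/2),0,\dots,0)$. By \eqref{eq:ball}, the set of points closer to $x$ than to $x'$ is $B=\{\re z_1<0\}$, which does not depend on $t$. Hence
\[
\widetilde K(t)=\frac{\int_B(Q_x-Q_{x'})(z)\,MK(z,x')\,dz}{\int_BQ_x(z)\,dz}.
\]
The integrands are smooth in $t$ and compactly supported in $z$, and the denominator is positive. The remaining assertions follow.
\end{proof}

The last lemma controls spherical transforms at high frequency. For $H\in[1/2,3/4]$, expand
\[
\tanh^{2H}t=(1-K_2(t))^H=1-\sum_{j\ge1}c_j(H)K_{2j}(t),
\]
where $c_j(H)\ge cj^{-1-H}$ and $\sum_jc_j(H)=1$. Put $P_H:=\sum_{j\ge J}c_j(H)K_{2j}$.

\begin{Lem}\label{lem:fourier}
(i) We have $\widehat K_{2j}\ge0$ for $j\ge J$, and $\widehat K_{2j}(\lambda)\ge cj^{-n}$ for $j\ge C(1+\lambda^2)$. Consequently $\widehat P_H(\lambda)\ge c\lambda^{-2n-2H}$ for $\lambda\ge1$.

(ii) Let $\nu\in(1,2)$. Let $D$ be continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $|D(0)|\le1$. Suppose that, for $0\le i\le2n+2$,
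\[
|(t\partial_t)^i(D(t)-D(0))|\le t^\nu\quad(t\le2),\qquad|\partial_t^iD(t)|\le e^{-(2n+1)t}\quad(t\ge1).
\]
Then $|\widehat D(\lambda)|\le C_\nu\lambda^{-2n-\nu}$ for $\lambda\ge1$.
\end{Lem}

\begin{proof}
(i) In the variable $u=\sinh^2t$, the volume element is proportional to $u^{n-1}du$ and $K_{2j}=(1+u)^{-j}$. So $K_{2j}$ is integrable for $j\ge J$, and its transform is nonnegative because it is positive definite.

Integrating the equation of $\varphi_\lambda$ once gives $|\varphi_\lambda'(t)|\le(n^2+\lambda^2)t$. Hence $\varphi_\lambda\ge1-(n^2+\lambda^2)u$, and for $j>J$,
\[
\widehat K_{2j}(\lambda)\ge cj^{-n}-C(1+\lambda^2)j^{-n-1}.
\]
This proves the second claim, and summing over $j\ge C(1+\lambda^2)$ proves the third.

(ii) Let $\chi_0$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $D(0)\chi_0+(1-\chi_0)D$ is smooth on $X$, and its derivatives up to order $2n+2$ are integrable. Applying $L$ to it $n+1$ times shows that its transform is $O(\lambda^{-2n-2})$.

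Split the rest, $\chi_0(D-D(0))$, smoothly into pieces supported where $t$ is comparable to $2^{-k}$, $k\ge0$. Bounding each piece directly, or after applying $L^{n+1}$, shows that its transform is at most
\[
C2^{-k(2n+\nu)}\min\big(1,(2^k/\lambda)^{2n+2}\big)
\]
in absolute value. It remains to sum over $k$.
\end{proof}

\subsection{Bounded fields}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Put $h_k=2^{-k}$, $q=2^{-s/2}$ and $\delta=1-q^2\le1/4$. The subgroup $\Lambda=\Z[i]^{n-1}\times\Z$ is a cocompact lattice of covolume one in $N$. For $k\ge1$, let $\Pi_k$ be the image under $h_k^E$ of a uniform random left coset of $\Lambda$. It has intensity $h_k^{-n}$, and its law is invariant under left translations. Attach to each $\eta\in\Pi_k$ a copy $\Psi_{k,\eta}$ of the function of Lemma~\ref{lem:bump}. All these choices are independent.

Starting from $V_0=0$, define recursively $g_k:=1-V_k^2$ and
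\begin{align*}
f_k(\xi,y)&:=\eps_1\sum_{\eta\in\Pi_k}g_{k-1}(\eta)\,\Psi_{k,\eta}\big(h_k^{-E}(\eta^{-1}\xi),y/h_k\big),\\
V_k(\xi)&:=qV_{k-1}(\xi)+f_k(\xi,0).
\end{align*}
The constant $\eps_1>0$ will depend only on $n$.

\medskip\noindent\emph{Step 1: pathwise bounds.}
Let $\eps_0\in(0,1/20]$. We claim that, if $\eps_1$ is small enough in terms of $\eps_0$ and $n$, then for all $k\ge1$
\begin{gather}
\big(|f_k|+h_k|\partial_yf_k|+h_k^{1/2}|\nabla f_k|\big)(\xi,y)\le\eps_0\,g_{k-1}(\xi)\,e^{-y/(4h_k)},\label{eq:f}\\
g_k\ge2\delta,\qquad\tfrac45g_{k-1}\le g_k\le2g_{k-1},\qquad|\nabla V_k|\le h_k^{-1/2}g_k.\label{eq:g}
\end{gather}

Suppose that \eqref{eq:g} holds up to level $k\ge0$. Then $|\nabla\log g_j|\le2h_j^{-1/2}$ for $j\le k$. Given $\xi$ and $\eta$, let $l\ge0$ be the least integer with $\varrho(\xi,\eta)\le2^{l/2}h_k^{1/2}$, and let $j=\max(k-l,0)$. We have $g_j(\eta)\le e^2g_j(\xi)$, which is trivial if $j=0$. Therefore $g_k(\eta)\le e^2(5/2)^lg_k(\xi)$, and so
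\begin{equation}\label{eq:harnack}
g_k(\eta)\le30\big(1+h_k^{-1/2}\varrho(\xi,\eta)\big)^4g_k(\xi).
\end{equation}
The sum of $(1+\varrho(\xi,\eta))^{-2n-1}$ over the points $\eta$ of a left coset of $\Lambda$ is bounded uniformly in $\xi$ and in the coset. Hence \eqref{eq:harnack} and Lemma~\ref{lem:bump}(i) give \eqref{eq:f} at level $k+1$, provided $C\eps_1\le\eps_0$.

Write $f=f_{k+1}(\cdot,0)$. Then
\begin{equation}\label{eq:rec}
g_{k+1}=\delta+(1-\delta)g_k-(2qV_kf+f^2),\qquad|2qV_kf+f^2|\le3\eps_0g_k.
\end{equation}
Since $2\delta\le g_k\le1$, this gives $g_{k+1}\ge\delta+g_k/2\ge2\delta$ and $\frac45g_k\le g_{k+1}\le2g_k$. Finally,
\[
|\nabla V_{k+1}|\le(2^{-1/2}+\eps_0)h_{k+1}^{-1/2}g_k\le h_{k+1}^{-1/2}g_{k+1}.
\]
This completes the induction.

\medskip\noindent\emph{Step 2: a field on $X$.}
Define
\[
v_0(\xi,y):=\sum_{j\ge1}(y/h_j)^{s/2}f_j(\xi,y).
\]
Let $h_{k+1}<y\le h_k$ with $k\ge0$. Since $V_k=\sum_{j\le k}(h_k/h_j)^{s/2}f_j(\cdot,0)$, the bounds \eqref{eq:f} and \eqref{eq:g} give
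\begin{align*}
\big|v_0(\xi,y)-(y/h_k)^{s/2}V_k(\xi)\big|
&\le\sum_{j\le k}|f_j(\xi,y)-f_j(\xi,0)|+\sum_{j>k}2^{j-k}|f_j(\xi,y)|\\
&\le\eps_0g_k(\xi)\Big(\sum_{l\ge0}2^{-l}(5/4)^{l+1}+\sum_{l\ge1}4^le^{-2^{l-3}}\Big).
\end{align*}
For $y>1$, \eqref{eq:f} gives $|v_0|\le C\eps_0$. We fix $\eps_0$ so small that this last bound is at most $1$ and the displayed one is at most $g_k(\xi)/2$. As $|V_k|+(1-V_k^2)/2\le1$, we get $|v_0|\le1$ on $X$. We also get
\begin{equation}\label{eq:vgap}
1-v_0(\xi,y)^2\le1-q^2V_k(\xi)^2+g_k(\xi)\le3g_k(\xi),\qquad h_{k+1}<y\le h_k.
\end{equation}

\medskip\noindent\emph{Step 3: the mean of $g_k$.}
On $[-1,1]$, consider the bounded convex function
\[
\mathcal H(u)=(1+u)\log(1+u)+(1-u)\log(1-u),\qquad\mathcal H''(u)=\frac2{1-u^2}.
\]
Fix $\xi$, and write $V=V_k(\xi)$, $g=g_k(\xi)$ and $f=f_{k+1}(\xi,0)$. The computation \eqref{eq:rec} shows that $1-u^2\le2g$ for $u$ between $qV$ and $qV+f$. Also $|\mathcal H'(V)|\le\log(4/g)\le\log(2/\delta)$ and $1-q\le\delta$. By Taylor's formula and convexity,
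\[
\mathcal H(qV+f)\ge\mathcal H(V)-\delta\log(2/\delta)+\mathcal H'(qV)f+\frac{f^2}{2g}.
\]
Given the first $k$ levels, $f$ is centered. Its conditional variance is
\[
\eps_1^2\int_Ng_k(\eta)^2\,\E\Psi\big(h_{k+1}^{-E}(\eta^{-1}\xi),0\big)^2h_{k+1}^{-n}\,d\eta\ge cg^2,
\]
by \eqref{eq:harnack} and Lemma~\ref{lem:bump}(ii). Take expectations and sum over $k$. Since $\mathcal H$ is bounded,
\begin{equation}\label{eq:cesaro}
\limsup_{l\to\infty}\frac1l\sum_{k<l}\E g_k(\xi)\le C\delta\log(2/\delta)\le Cs\log(1/s).
\end{equation}

\medskip\noindent\emph{Step 4: the covariance.}
The law of $V_k$ is invariant under left translations, so $e_k:=\eps_1^2\,\E g_k(\eta)^2$ does not depend on $\eta$. Each bump is centered and independent of its weight and of the other bumps of the same or lower levels. Thus all cross terms vanish, and Campbell's formula gives
\[
\E\,v_0(x)v_0(x')=\sum_{j\ge1}e_{j-1}\Gamma_{h_j}(x,x').
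\]

Let $U_l$ be uniform on $[0,l]$ and independent of $v_0$, and set $v_l(x):=v_0(2^{-U_l}\cdot x)$. Then
\[
\E\,v_l(x)v_l(x')=\int_\R\Gamma_{2^u}(x,x')\,\frac1l\sum_{j\ge1}e_{j-1}\ind_{\{0\le u+j\le l\}}\,du.
\]
Pass to a subsequence along which $l^{-1}\sum_{k<l}e_k$ converges. The weight in the integral is bounded and, for each $u$, converges to this same limit. By Lemma~\ref{lem:bump}(iii) and dominated convergence, the covariance of $v_l$ converges pointwise to $\sigma_s^2K_s$ for some constant $\sigma_s^2$.

At $x=x'=(0,1)$, \eqref{eq:vgap} and \eqref{eq:cesaro} give $1-\sigma_s^2\le Cs\log(1/s)$. Any cluster point of the laws of these fields on the compact space $[-1,1]^X$ has the required properties.
\end{proof}

\subsection{Smooth wall kernels}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
Given the field $v$ of Theorem~\ref{thm:bounded}, draw independent signs with means $v(x)$. The signs at two distinct points differ with probability $(1-\sigma_s^2K_s)/2$. For small $s$ we have $\sigma_s^2\ge1/2$. The other values of $s\le2S$ are reached by multiplying a bounded number of independent fields with small parameter. It follows that
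\begin{equation}\label{eq:offdiag}
\big(1+Cs(1+|\log s|)-K_s\big)\ind_{\{x\ne x'\}}\quad\text{is a wall kernel for all }s\in(0,2S].
\end{equation}

We shall compose such kernels with the map $T$ of Lemma~\ref{lem:leaves}, so we first compute $M^2K_s$. The operator $M^2$ averages over a random point $z$ of the ball model whose law is rotation invariant, with $|z|\le2r_*\le1/4$. By \eqref{eq:ball}, $M^2K_s(t)=K_s(t)F_s(\tanh^2t)$, where
\[
F_s(u)=\sum_{j\ge0}\binom{-s/2}{j}^2\,\E\big((1-|z|^2)^{s/2}|z_1|^{2j}\big)u^j.
\]
For $s\le2S$ and complex $|u|\le4$, we have $|F_s(u)-1|\le Csr_*^2$. Since $\tanh^2t=1-K_2(t)$, expanding $F_s$ around $u=1$ gives
\begin{equation}\label{eq:M2}
M^2K_s=K_s+\sum_{j\ge0}m_j(s)K_{s+2j},\qquad|m_j(s)|\le Csr_*^23^{-j}.
\end{equation}

Now let $s\in(0,S]$. Discard the terms $K_{s+2j}$ with $j\ge J$, and use the basis
\[
K_s,\ sK_{s+2},\ \dots,\ sK_{s+2J-2}.
\]
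By \eqref{eq:M2}, the matrix of $M^2$ in this basis is triangular and differs from the identity by $O(r_*^2)$, uniformly in $s$. By \eqref{eq:exp}, the coordinates of $e^{-st}$ stay in a compact subset of $(0,\infty)^J$. We fix $r_*$ so small that the inverse matrix maps this subset into $(0,\infty)^J$, and we fix $Q$ accordingly.

We obtain continuous functions $a_j(s)>0$, $0\le j<J$, with $a_j(s)\le Cs$ for $j\ge1$ and
\[
a_0(s)=\frac{2^{-s}}{1+m_0(s)}=1+O(s),
\]
such that
\[
M^2\sum_{j<J}a_j(s)K_{s+2j}=e^{-st}-r_s.
\]
Here $r_s$ is a series in the kernels $K_{s+2j}$, $j\ge J$, whose coefficients are at most $Cs$ in absolute value. So $|\partial_t^ir_s(t)|\le C_i\,s\,e^{-St}$ for $t\ge1$.

Put $K:=1+\omega(s)-\sum_{j<J}a_j(s)K_{s+2j}$. If the constant in $\omega$ is large enough, then $K\ind_{\{x\ne x'\}}$ is a positive combination of $\ind_{\{x\ne x'\}}$ and of kernels from \eqref{eq:offdiag}. Hence $\rho_s:=\widetilde K$ is a wall kernel. The $C^i$ norms of $K$ on compact sets are $O(\omega(s))$, so (i) and (ii) follow from Lemma~\ref{lem:leaves}.
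\end{proof}

\subsection{Powers of the distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta\in(0,1)$, recall that
\[
t^\beta=c_\beta\int_0^\infty(1-e^{-st})s^{-1-\beta}ds,\qquad c_\beta=\beta/\Gamma(1-\beta).
\]
With \eqref{eq:exp} and \eqref{eq:t}, this shows that $d^{2H}$ is of negative type for $H\le1/2$. A Gaussian field then provides the embedding. We may therefore assume that $H\ge1/2$.

Set $\beta:=pH$. We consider only values $H\le3/4$ so close to $1/2$ that $\beta\le\beta_1:=(2+p)/4$. Put $\nu:=2-\beta_1\in(1,2)$. The construction depends on a small number $\eps>0$ and on a large number $A\ge1/\eps$. Constants do not depend on $\eps$, $A$ or $H$ unless we say so.

\medskip\noindent\emph{Step 1: the large scales.}
Consider the wall kernel
\[
I(t):=c_\beta\int_0^S\rho_s(t)e^{-As}s^{-1-\beta}ds,
\]
and let $\eps_A:=A^{\beta-1}\log A$. The integral of $\omega(s)e^{-As}s^{-1-\beta}$ over $(0,S]$ is at most $C\eps_A$. By Proposition~\ref{prop:rho}, we have $I(0)=0$ and $|\partial_t^iI|\le C_i\eps_A$ on $[0,2]$. For $t\ge1$, the same proposition gives
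\begin{equation}\label{eq:I}
I(t)=(t+A)^\beta-A^\beta+\gamma+r(t),\qquad|\gamma|\le C\eps_A,\qquad|\partial_t^ir(t)|\le C_i\eps_Ae^{-St}.
\end{equation}
The constant $\gamma$ depends continuously on $H$. It remains to represent $F(t):=t^\beta-I(t)$.

For $t\ge1$ we have $F=f-r$, where
\[
f(\zeta):=A^\beta\ell(\zeta/A)-\gamma,\qquad
\ell(u):=u^\beta+1-(1+u)^\beta=\beta\int_0^1\big(a^{\beta-1}-(u+a)^{\beta-1}\big)da.
\]
We regard $f$ as a holomorphic function on $\Omega:=\{|\zeta|>1/2\}\setminus(-\infty,0]$, extended continuously to each side of the cut.

The integral formula shows that $\ell>0$ on $(0,\infty)$, and that $\im\ell>0$ at all other nonzero points of the closed upper half-plane. Moreover $\ell(u)\sim u^\beta$ at $0$ and $\ell(u)=1+O(|u|^{\beta-1})$ at infinity, uniformly in $\beta$. So $|\ell(u)|$ is comparable to $\min(|u|,1)^\beta$, and for small $\eps$,
\begin{equation}\label{eq:fbound}
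c\le|f(\zeta)|\le C|\zeta|^\beta\quad(\zeta\in\Omega),\qquad F(t)\ge c\min(t,1)^\beta\quad(t\ge0).
\end{equation}
The function $f$ avoids $(-\infty,0]$, so the principal power $f^{2/p}$ is holomorphic on $\Omega$.

\medskip\noindent\emph{Step 2: the small scales.}
Give independent uniform signs to the balls of the dead leaves model. Let $\epsilon(x)$ be the sign of the first ball that contains $x$, and let $\varpi(t):=\PP(Tx\ne Tx')$. By Lemma~\ref{lem:leaves} with $K=1$, the function $\varpi$ is smooth on $[0,\infty)$, vanishes at $0$ and equals $1$ for $t\ge1$. The increment $\frac\eps2(\epsilon(x)-\epsilon(x'))$ has absolute value $\eps$ with probability $\varpi(t)/2$, and vanishes otherwise.

Let $\mathcal N$ be a standard normal variable. For $u\ge0$ and $a\in\R$,
\[
\frac{\E|\sqrt u\,\mathcal N+a|^p}{\E|\mathcal N|^p}=C_*\int_0^\infty\big(1-e^{-uk^2/2}\cos ak\big)k^{-1-p}dk,
\]
where $C_*$ depends only on $p$. Put
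\[
G(u):=C_*\int_0^\infty e^{-uk^2/2}(1-\cos k)k^{-1-p}dk.
\]
All the functions $(u\partial_u)^iG$ are bounded on $(0,\infty)$. We define $\psi(0)=0$, and we define $\psi(t)>0$ for $t>0$ by the equation
\begin{equation}\label{eq:psi}
\psi(t)^{p/2}+\tfrac12\varpi(t)\,\eps^pG\big(\psi(t)/\eps^2\big)=F(t).
\end{equation}
The left side is strictly increasing and unbounded in $\psi$, because $1-\frac\varpi2+\frac\varpi2\cos\eps k\ge0$. At $\psi=0$ it is at most $C\eps^p\min(t,1)<F(t)$. Thus \eqref{eq:psi} has a unique solution.

Suppose that $\psi$ is of negative type. Let $\mathcal G$ be a corresponding Gaussian field with $\mathcal G(o)=0$ at some point $o$, independent of the colored dead leaves model. Then \eqref{eq:psi} says that
\[
\Phi_1(x):=(\E|\mathcal N|^p)^{-1/p}\big(\mathcal G(x)+\tfrac\eps2\epsilon(x)\big)
\]
satisfies $\|\Phi_1(x)-\Phi_1(x')\|_p^p=F(t)$. By \eqref{eq:wallLp}, some map $\Phi_2$ satisfies $\|\Phi_2(x)-\Phi_2(x')\|_p^p=I(t)$. Since $F+I=t^{pH}$, the map $\Phi=\Phi_1\oplus\Phi_2$ is the required embedding. So it suffices to find $\eps$ and $A$ such that $\psi$ is of negative type for all $H\ge1/2$ close enough to $1/2$.

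\medskip\noindent\emph{Step 3: the behavior of $\psi$.}
For $t\le2$, write $\psi=t^{2H}(1+\theta)^{2/p}$. Equation \eqref{eq:psi} becomes
\[
\theta=-t^{-\beta}\Big(I(t)+\tfrac12\varpi(t)\eps^pG\big(t^{2H}(1+\theta)^{2/p}/\eps^2\big)\Big).
\]
The right side is $O((\eps^p+\eps_A)t^{1-\beta})$, so $|\theta|\le1/2$. In this range, all its derivatives with respect to $\log t$ and $\theta$ satisfy a bound of the same form. Implicit differentiation gives $|(t\partial_t)^i\theta|\le C_i(\eps^p+\eps_A)t^{1-\beta}$. As $2H+1-\beta\ge\nu$, we obtain
\begin{equation}\label{eq:near}
|(t\partial_t)^i(\psi(t)-t^{2H})|\le C_i(\eps^p+\eps_A)\,t^\nu,\qquad0<t\le2.
\end{equation}

For $t\ge1$ we use an expansion at infinity. Expanding the cosine shows that $u^{-p/2}G(u)$ is an entire function of $1/u$, with
\[
u^{-p/2}G(u)=\frac p{2u}-\frac{p(2-p)}{24u^2}+\cdots.
\]
Consequently
\[
\big(u^{p/2}+\tfrac12G(u)\big)^{2/p}=u+\frac12+\frac\kappa u+O(u^{-2}),\qquad\kappa:=\frac{2-p}{48}>0.
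\]
Near infinity, this function has a holomorphic inverse $W$ with real Laurent coefficients. Put $W_\eps(z):=\eps^2W(z/\eps^2)$. For $|z|\ge C\eps^2$,
\begin{equation}\label{eq:W}
W_\eps(z)=z-\frac{\eps^2}2-\frac{\kappa\eps^4}z+O\Big(\frac{\eps^6}{|z|^2}\Big),\qquad|\im W_\eps(z)-\im z|\le\tfrac12|\im z|.
\end{equation}
The second bound follows from $|\im z^{-j}|\le j|\im z||z|^{-j-1}$.

By \eqref{eq:fbound} and the uniqueness in \eqref{eq:psi}, we have $\psi=W_\eps(F^{2/p})$ for $t\ge1$. Define $\psi^*:=W_\eps(f^{2/p})$ on $\Omega$. Then $|\psi^*(\zeta)|\le C|\zeta|^2$, and \eqref{eq:I} gives
\begin{equation}\label{eq:far}
|\partial_t^i(\psi-\psi^*)(t)|\le C_i\eps_Ae^{-(2n+1)t},\qquad t\ge1.
\end{equation}

\medskip\noindent\emph{Step 4: a positive Laplace density.}
For fixed parameters, $\psi^*$ has a real limit at infinity, and $\psi^*(\zeta)-\psi^*(\infty)=O(|\zeta|^{\beta-1})$. Cauchy's formula on $\Omega$ and Fubini's theorem give, for $t>1/2$,
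\begin{equation}\label{eq:laplace}
\psi^*(t)=\psi^*(\infty)-\int_0^\infty e^{-st}m(s)\,ds,
\end{equation}
where $m=m_1+m_2$ and
\[
m_1(s):=-\frac1{2\pi i}\int_{|\zeta|=1/2}e^{s\zeta}\psi^*(\zeta)\,d\zeta,\qquad
m_2(s):=\frac1\pi\int_{1/2}^\infty e^{-su}\im\psi^*(-u+i0)\,du.
\]
The circle is oriented counterclockwise. We now choose the parameters so that $m\ge0$ on $(0,S]$.

Fix $\eps$, and first take $H=1/2$, so that $2/p=1/\beta$. As $A\to\infty$, $f(\zeta)^{2/p}\to\zeta$ uniformly on the circle. By \eqref{eq:W}, $m_1$ then converges uniformly on $[0,S]$ to a function of the form $\kappa\eps^4+O(\eps^6)$. By \eqref{eq:W} again,
\[
m_2(s)\ge-\Delta,\qquad\Delta:=\int_{1/2}^\infty\big(\im f(-u+i0)^{2/p}\big)_-\,du.
\]
On the upper side of the cut,
\[
f(-u+i0)=e^{i\pi\beta}\big(u^\beta-(u-A)_+^\beta\big)+\big(A^\beta-(A-u)_+^\beta-\gamma\big).
\]
If the last bracket is nonnegative, then $\arg f\in[0,\pi\beta]$, so $\im f^{1/\beta}\ge0$. If it is negative, then $u<A$ and $\beta A^{\beta-1}u<\gamma$, so $u\le C\log A$. In that case the bracket is at most $|\gamma|$ in absolute value, and $|f^{1/\beta}+u|\le C|\gamma|u^{1-\beta}$. Hence $\Delta\le C\eps_A(\log A)^2$, which tends to $0$.

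For each small $\eps$ we can thus fix $A=A(\eps)\ge1/\eps$ such that, at $H=1/2$,
\begin{equation}\label{eq:margin}
\min_{[0,S]}m_1>\Delta.
\end{equation}
For this $A$, both sides of \eqref{eq:margin} are continuous in $H$. For $\Delta$ this holds because $\arg f(-u+i0)$ is nonnegative and tends to $0$ as $u\to\infty$, uniformly in $H$. The integrand therefore vanishes outside a fixed compact interval. So there is $H_\eps\in(1/2,1/2+\eps)$ such that
\begin{equation}\label{eq:mpos}
m\ge0\text{ on }(0,S]\qquad\text{for all }H\in[1/2,H_\eps].
\end{equation}

\medskip\noindent\emph{Step 5: negative type.}
We let $\eps\to0$, with $A=A(\eps)$ and with an arbitrary choice of $H\in[1/2,H_\eps]$ for each $\eps$. Then $\psi^*(\zeta)\to\zeta$ uniformly on bounded parts of $\Omega$. By \eqref{eq:near} and \eqref{eq:far}, $\psi(t)\to t$ for every $t\ge0$.

The bound $|\psi^*(\zeta)|\le C|\zeta|^2$ gives $|m(s)|\le C(s^{-3}+e^{s/2})$. By dominated convergence, $m(s)\to0$ for each $s>0$. On the other hand, \eqref{eq:laplace} gives
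\[
\int_0^\infty se^{-s}m(s)\,ds=(\psi^*)'(1)\to1.
\]
So the positive measures $s\,m(s)\,ds$ on $[0,S]$ have bounded mass and converge weakly to the unit mass at $0$.

By \eqref{eq:mpos}, the kernel
\[
B(t):=\int_0^S\sum_{j<J}b_j(s)\big(1-K_{s+2j}(t)\big)m(s)\,ds
\]
is of negative type. It is an even smooth function of $t$ that vanishes at $0$, and its derivatives on $[0,2]$ are bounded uniformly in $\eps$. It converges pointwise to
\[
\log\cosh t+\sum_{1\le j<J}\dot b_j(1-K_{2j}(t)).
\]
By \eqref{eq:exp} and \eqref{eq:laplace}, we can write
\begin{equation}\label{eq:split}
\psi=B+R(0)-R\qquad\text{on }[0,\infty),
\end{equation}
where $R$ is continuous and, for $t\ge1$,
\[
R(t)=\psi^*(t)-\psi(t)+\int_0^S\sum_{j\ge J}b_j(s)K_{s+2j}(t)m(s)\,ds+\int_S^\infty e^{-st}m(s)\,ds.
\]
It is enough to prove that $R$ is positive definite for small $\eps$.

By \eqref{eq:far} and the bounds on $m$, we have $|\partial_t^iR(t)|\le C_ie^{-(2n+1)t}$ for $t\ge1$. By \eqref{eq:split}, $R$ is also uniformly bounded on $[0,1]$. This uniform decay, \eqref{eq:split} and \eqref{eq:t} show that $R$ converges pointwise to
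\[
R_0:=\sum_{j\ge J}\dot b_jK_{2j}.
\]
The convergence is dominated, so it holds in $L^1(X)$, and $\widehat R\to\widehat R_0$ uniformly. By Lemma~\ref{lem:fourier}(i), the continuous function $\widehat R_0$ is strictly positive on $[0,\infty)$.

It remains to treat large $\lambda$. By \eqref{eq:near} and \eqref{eq:split}, $R(t)-R(0)=-t^{2H}+O(t^\nu)$ on $(0,2]$. Likewise $P_H(t)-P_H(0)=-t^{2H}+O(t^2)$. Both error bounds persist under every power of $t\partial_t$, uniformly in $\eps$. Hence Lemma~\ref{lem:fourier}(ii) applies to a fixed multiple of $R-P_H$. With part (i) of that lemma, this gives
\[
\widehat R(\lambda)\ge c\lambda^{-2n-2H}-C\lambda^{-2n-\nu},\qquad\lambda\ge1.
\]
Since $2H\to1<\nu$, there is $\lambda_0$, independent of $\eps$, such that $\widehat R>0$ on $[\lambda_0,\infty)$ for small $\eps$. Uniform convergence gives $\widehat R>0$ on $[0,\lambda_0]$ as well. Thus $R$ is positive definite, and $\psi$ is of negative type.

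The choice of $H\in[1/2,H_\eps]$ was arbitrary. Therefore some $\eps>0$ works for all these values of $H$, and the theorem holds with $H_{n,p}=H_\eps$.
\end{proof}

\end{document}
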